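\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\arabic*)}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\f{\frac}
\newcommand\D{\mathcal D}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\lh[1]{{#1}^{\mathrm l}}
\newcommand\rh[1]{{#1}^{\mathrm r}}

\begin{document}

\title{Sharp Riesz Bounds and Optimal Partitions\\for Restricted Haar Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For \(E\subset[0,1)\) we study the normalized functions \(h_I1_E\), where \(I\) runs through the dyadic intervals with \(|I\cap E|\geq p|I|\). Weigt proved that they form a Riesz sequence for every \(E\) exactly when \(p>\f23\). We find the best lower Riesz bound for every such \(p\); it is smaller than he conjectured. For every \(k\geq2\) we show that the functions can always be split into \(k\) Riesz sequences exactly when \(p>\f{10}92^{-k}\). We also answer Weigt's question on distributing the dyadic intervals between a set and its complement: two classes do not suffice, but three do.
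\end{abstract}

\section{Introduction}

This paper determines how much of the orthogonality of the Haar system survives restriction to a measurable set. It continues work of Weigt \cite{W} and settles the conjecture and the question stated there.

Let \(\D\) be the set of \textbf{dyadic subintervals} of \([0,1)\). An interval \(I\in\D\) has a left half \(\lh I\), a right half \(\rh I\) and the \textbf{Haar function} \(h_I=1_{\rh I}-1_{\lh I}\). For a measurable set \(E\subset[0,1)\) and \(0<p\leq1\) put
\[q_I=\f{|I\cap E|}{|I|},\qquad \D(E,p)=\{I\in\D\mid q_I\geq p\}.\]
We say that \(D\subset\D\) has the \textbf{lower bound} \(c\) on \(E\) if
\begin{equation}\label{eq_goal}
\Bigl\|\sum_{I\in D}a_Ih_I1_E\Bigr\|_2^2\geq c\sum_{I\in D}\|a_Ih_I1_E\|_2^2
\end{equation}
for all finitely supported real sequences \((a_I)\). By \cite[Theorem 1.1]{W}, the collections \(\D(E,p)\) have a positive lower bound independent of \(E\) if and only if \(p>\f23\). Our first result identifies this bound.

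\begin{theo}\label{theo_sharp}
Let \(\f23<p\leq1\). For every measurable \(E\subset[0,1)\) the collection \(\D(E,p)\) has the lower bound
\[c(p)=\Bigl(\sqrt{2p-1}-(1-p)\sqrt{2/p}\Bigr)^2\]
on \(E\). There is a set \(E\) for which it has no larger one.
\end{theo}

\begin{rem}
As \(p\to\f23\) we have \(c(p)\sim\f{243}{16}(p-\f23)^2\). In place of \(\f{243}{16}\), the bound proved in \cite{W} has \(\f{81}8\) and the bound conjectured there has \(27\). So that conjecture is false as stated; see Section \ref{sec_constants}.

As noted in \cite{W}, the orthogonality of the \(h_I\) gives, for \(D\subset\D(E,p)\),
\begin{equation}\label{eq_bessel}
\Bigl\|\sum_{I\in D}a_Ih_I1_E\Bigr\|_2^2\leq\sum_{I\in D}\|a_Ih_I\|_2^2\leq\f1p\sum_{I\in D}\|a_Ih_I1_E\|_2^2.
\end{equation}
For such \(D\), inequality \eqref{eq_goal} therefore extends to all sequences for which its right-hand side is finite.
\end{rem}

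An indexed family \((v_i)\) in a Hilbert space is a \textbf{Riesz sequence} if \(\|\sum a_iv_i\|^2\) is comparable to \(\sum|a_i|^2\). By \eqref{eq_bessel}, a subfamily of
\begin{equation}\label{eq_V}
\bigl(h_I1_E/\|h_I1_E\|_2\bigr)_{I\in\D(E,p)}
\end{equation}
is a Riesz sequence exactly when its index set has a positive lower bound on \(E\). The \textbf{Feichtinger Conjecture}, proved by Marcus, Spielman and Srivastava \cite{MSS}, implies that \eqref{eq_V} splits into finitely many Riesz sequences for every \(p>0\). The quantitative results of Bownik, Casazza, Marcus and Speegle \cite{BCMS} give \(O(1/p)\) sequences in general and two if \(p>\f34\). Our second result gives the exact number in the whole range \(p\leq\f23\), where Theorem \ref{theo_sharp} does not apply.

\begin{theo}\label{theo_partition}
Let \(k\geq2\) and \(0<p\leq1\). If \(p>\f{10}92^{-k}\), then there is a \(c>0\) such that for every measurable \(E\subset[0,1)\) the collection \(\D(E,p)\) can be partitioned into \(k\) classes with lower bound \(c\) on \(E\). If \(p\leq\f{10}92^{-k}\), then there is a set \(E\) for which \eqref{eq_V} cannot be partitioned into \(k\) Riesz sequences.
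\end{theo}

The thresholds for \(1,2,3,4,\ldots\) Riesz sequences are thus \(\f23,\f5{18},\f5{36},\f5{72},\ldots\)

Question 1 in \cite{W} asks whether every partition \([0,1)=E_1\cup E_2\) admits a partition \(\D=D_1\cup D_2\) such that for each \(j\)
\begin{equation}\label{eq_question}
\Bigl\|\sum_{I\in D_j}a_Ih_I1_{E_j}\Bigr\|_2^2\sim\sum_{I\in D_j}\|a_Ih_I1_{E_j}\|_2^2.
\end{equation}
The answer is no, but one more class is enough.

\begin{theo}\label{theo_question}\leavevmode
\begin{enumerate}
\item There is a measurable partition \([0,1)=E_1\cup E_2\) such that in every partition \(\D=D_1\cup D_2\) some \(D_j\) has no positive lower bound on \(E_j\).
\item Let \([0,1)=E_1\cup E_2\) be any measurable partition and put \(E_3=E_2\). Then there is a partition \(\D=D_1\cup D_2\cup D_3\) such that \eqref{eq_question} holds for \(j=1,2,3\) with absolute constants.
\end{enumerate}
\end{theo}

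Our positive results use the Bellman function method \cite{NTV}, building on the induction in \cite{W}. All three theorems rest on the identity
\begin{equation}\label{eq_H}
\f\alpha2(b-a)^2+\f\beta2(b+a)^2=H(\alpha,\beta)b^2+\f{\alpha+\beta}2\Bigl(a+\f{\beta-\alpha}{\alpha+\beta}b\Bigr)^2,
\end{equation}
where \(\alpha+\beta>0\) and \(H(\alpha,\beta)=\f{2\alpha\beta}{\alpha+\beta}\) is the \textbf{harmonic mean}. One of \(\alpha,\beta\) may be negative. On this half plane \(H\) is nondecreasing in each variable.

Section \ref{sec_remarks} contains further comparisons and a sharp inequality in \(L^r\).

\section{Proof of the Sharp Bound}\label{sec_sharp}

For \(p=1\) the functions \eqref{eq_V} are orthonormal, so let \(\f23<p<1\). Set
\[s=\sqrt{\f{2p-1}{2p}}\in\Bigl(\f12,\f1{\sqrt2}\Bigr),\qquad T=\f{1-p}{2(1-s)}>1-p,\qquad\theta=1-\f{2T}p,\]
and define on \([0,1]\)
\[g(q)=\begin{cases}q&q\leq p,\\ p-T+\f{T^2}{T+p-q}&q\geq p.\end{cases}\]
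Both pieces have value \(p\) and slope \(1\) at \(q=p\), so \(g\) is convex. From \(1-p=p(1-2s^2)\) and \(2p(1-s^2)=1\) we compute
\begin{equation}\label{eq_values}
\theta=\f{s(2s-1)}{1-s},\qquad g(1)=\f{2ps(1-s)}{2s-1},\qquad\f\theta{g(1)}=\f{(2s-1)^2}{2p(1-s)^2}=c(p).
\end{equation}
The idea of joining a line to a hyperbola is from \cite{W}. Our hyperbola is a different one, chosen so that we can keep the factor \(q\) in the last term of the next inequality.

\begin{pro}\label{pro_g}
Let \(q_1,q_2\in[0,1]\), \(q=\f{q_1+q_2}2\) and \(a,b\in\R\). If \(q\geq p\) or \(a=0\), then
\begin{equation}\label{eq_g}
\f{(b-a)^2}2g(q_1)+\f{(b+a)^2}2g(q_2)-b^2g(q)-\theta qa^2\geq0.
\end{equation}
\end{pro}

\begin{proof}
For \(a=0\) this is convexity. So let \(q\geq p\) and, by symmetry, \(q_1\leq q_2\). By \eqref{eq_H}, inequality \eqref{eq_g} holds if there is a \(\mu\geq\theta q\) such that the numbers \(g(q_1)-\mu\) and \(g(q_2)-\mu\) are positive and have harmonic mean \(g(q)-\mu\).

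If \(q_1\geq p\), take \(\mu=p-T\). Then \(1/(g-\mu)\) is positive and affine on \([p,1]\), and \(\mu-\theta=p-1+T(\f2p-1)>0\).

If \(q=p\), take \(\mu=\theta p=p-2T\). With \(t=q_2-p<T\) we have
\[\f1{g(q_1)-\mu}+\f1{g(q_2)-\mu}=\f1{2T-t}+\f{T-t}{T(2T-t)}=\f1T=\f2{g(p)-\mu}.\]

In the remaining case fix \(a,b,q_2\) and let \(q_1\) vary in \([2p-q_2,p]\). There \(g(q_1)\) is linear, so the left-hand side of \eqref{eq_g} is concave in \(q_1\). We have just seen that it is nonnegative at both endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_sharp}]
Let \(f=\sum a_Ih_I\) be a finite sum with \(a_I=0\) outside \(\D(E,p)\), and let \(b_I\) be the average of \(f\) on \(I\). Then \(b_{[0,1)}=0\), and the averages on the halves of \(I\) are \(b_I\mp a_I\). Apply \eqref{eq_g} to each \(I\) with \(|I|>2^{-n}\), multiply by \(|I|\) and sum. The sum telescopes, and for large \(n\) we get
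\[\theta\sum_Ia_I^2|I\cap E|\leq\sum_{|I|=2^{-n}}|I|b_I^2g(q_I)\leq g(1)\|f1_E\|_2^2,\]
because \(g(q)\leq g(1)q\). By \eqref{eq_values} this is the asserted bound.

For sharpness we generalize the example given in \cite{W} for \(p=\f23\). Let \(\mathcal G_0=\{[0,1)\}\). In the right half of each \(I\in\mathcal G_n\) choose disjoint dyadic intervals of total length \(s^2|I|\), using the binary expansion of \(s^2<\f12\). These intervals form \(\mathcal G_{n+1}\). Let \(E\) be the union of the left halves of all intervals of all generations. Then \(\mathcal G_n\) has total length \(s^{2n}\), and each \(I\in\mathcal G_n\) has \(q_I=\f12\sum_{i\geq0}s^{2i}=p\).

Put \(b_0=0\) and \(b_n=s^{-n}\) for \(n\geq1\), and consider
\begin{equation}\label{eq_extremal}
f=\sum_Ia_Ih_I=\sum_{n=0}^{M-1}\sum_{I\in\mathcal G_n}(b_{n+1}-b_n)h_I.
\end{equation}
For \(n<M\) this function equals \(2b_n-b_{n+1}\) on the left halves of generation \(n\), and it equals \(b_M\) on the intervals of \(\mathcal G_M\). Hence
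\begin{align*}
\|f1_E\|_2^2&=\f1{2s^2}+\f{M-1}2\Bigl(2-\f1s\Bigr)^2+p,\\
\sum_I\|a_Ih_I1_E\|_2^2&=\f p{s^2}+(M-1)p\Bigl(\f1s-1\Bigr)^2.
\end{align*}
By \eqref{eq_values} the quotient tends to \(c(p)\) as \(M\to\infty\).
\end{proof}

\section{Proof of the Case \texorpdfstring{\(p>\f{10}92^{-k}\)}{above the Threshold}}\label{sec_upper}

We assign the intervals to classes from small scales to large ones. The number \(g(q_I)\) is replaced by a vector with one entry for each class, and we work with the rescaled density \(x=q_I/p\).

A \textbf{mean} of \(u,v\in\R^k\) is a vector obtained by permuting the entries of \(u\), taking the arithmetic mean with \(v\) in each coordinate, and permuting the entries of the result. A \textbf{mixed mean} is defined in the same way, except that in exactly one coordinate we take the harmonic mean. The two entries in that coordinate must have a positive sum.

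\begin{pro}\label{pro_G}
Let \(k\geq2\) and \(\f{10}92^{-k}<p\leq1\). There are \(\Lambda,\eta>0\) and sets \(G(x)\subset\R^k\), \(0\leq x\leq\f1p\), with the following properties.
\begin{enumerate}
\item \((\Lambda x-\eta,\ldots,\Lambda x-\eta)\in G(x)\).
\item Let \(x_1\leq x_2\), \(x=\f{x_1+x_2}2\), \(u\in G(x_1)\) and \(v\in G(x_2)\). Then \(G(x)\) contains a mean of \(u,v\) if \(x<1\), and a mixed mean of \(u,v\) if \(x\geq1\).
\end{enumerate}
\end{pro}

We first define the sets and prove two lemmas about them. For \(0<\eps<\f1{100}\) put
\begin{gather*}
\rho=\tfrac95-3\eps,\qquad\sigma=\rho-2\eps,\qquad\tau_2=\sigma-\eps,\qquad\tau_{j+1}=2\tau_j-4\eps,\\
\eta=\f\eps3,\qquad\kappa=\f12-\f\eps3,\qquad\ell(x)=\f{\rho-x}{\rho-1}.
\end{gather*}
As \(\eps\to0\) we have \(\tau_k\to\f952^{k-2}>\f1{2p}\). So we can fix \(\eps\) with
\begin{equation}\label{eq_tauk}
\tau_k\geq\f1{2p}+2\eps.
\end{equation}
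Next let \(\gamma>0\) be sufficiently small in terms of \(k,p,\eps\). We write \(o(1)\) for quantities that tend to zero with \(\gamma\), uniformly in the densities and vectors involved. Put
\begin{gather*}
W=40^{1/\gamma},\qquad N=W^2,\qquad L=3N/\eps,\qquad K=3L^2/\eps,\\
z(y)=\min(y+3,W)^\gamma,\qquad\phi(x)=N\ell(x)^{\gamma-1},\qquad\psi(x)=e^{K^2(x-\sigma)_+}.
\end{gather*}
We may assume \(W\geq\max(\f1p,\tau_k)\). For \(y\geq-2\) we have \(1\leq z(y)\leq40\). On \([0,\sigma+\eps]\) we have \(\eps\leq\ell\leq3\), and therefore
\begin{equation}\label{eq_phi}
\phi\leq L/3,\qquad\phi=(1+o(1))N/\ell.
\end{equation}

Let \(G(x)\) be the set of all \(w\in\R^k\) with \(w_1\geq w_2\) and
\begin{align}
w_j&\geq x-\tau_j&&\text{for }2\leq j\leq k,\tag{A}\label{A}\\
\bigl(w_1+\eta(1-x)\bigr)z(w_2)&\geq Nx^{1+\gamma}&&\text{if }x<1,\tag{B}\label{B}\\
w_1z(w_2)&\geq\phi(x)&&\text{if }1\leq x<\sigma,\text{ or}\tag{C}\label{C}\\
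&&&\text{if }\tfrac35\leq x<1\text{ and }z(w_2)<10,\notag\\
w_1\bigl(w_2+K(\sigma-x)_+\bigr)&\geq L^2\psi(x)&&\text{if }x>\tau_2.\tag{D}\label{D}
\end{align}
Note that \eqref{A} gives \(w_2\geq-2\). Conditions \eqref{B} and \eqref{C} play the roles of the line and the hyperbola of Section \ref{sec_sharp}, and \eqref{D} takes over just before the pole \(\rho\).

\begin{lem}\label{lem_size}
Let \(w\in G(x)\).
\begin{enumerate}
\item We have \(w_1\geq-\eta\). If \(x\geq\eps\) then \(w_1\geq3W\), and if \(x\geq\sigma\) then \(w_1\geq L\sqrt{\psi(x)}\).
\item The inequality in \eqref{B} holds whenever \(x\leq2\). The inequality in \eqref{C} holds whenever \(\f9{10}\leq x\leq\sigma+\eps\).
\end{enumerate}
\end{lem}

\begin{proof}
We have \(w_1\geq Nx^2/40-\eta\) for \(x<1\) by \eqref{B}, \(w_1\geq N/40\) for \(1\leq x<\sigma\) by \eqref{C}, and \(w_1^2\geq w_1w_2\geq L^2\psi(x)\) with \(w_2>0\) for \(x\geq\sigma\) by \eqref{A} and \eqref{D}. This gives 1).

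For \(x\geq\sigma\), part 2) follows from \(w_1\geq L\). On \([\f9{10},\sigma]\) the function \(f_\gamma(x)=\ell(x)^{\gamma-1}-x^{1+\gamma}\) vanishes at \(1\), and as \(\gamma\to0\) it converges in \(C^1\) to \((x-1)\bigl(\f1{\rho-x}-1\bigr)\). The second factor is at least \(\f19\), so \(f_\gamma(x)/(x-1)\geq\f1{10}\) for small \(\gamma\). Consequently
\[\phi(x)-Nx^{1+\gamma}-\eta z(w_2)(x-1)\]
has the sign of \(x-1\). On this interval the inequality in \eqref{C} thus implies the one in \eqref{B} if \(x\geq1\), and is implied by it if \(x\leq1\).
\end{proof}

\begin{lem}\label{lem_jump}
Let \(1\leq x_2\leq\sigma+\eps\), \(v\in G(x_2)\), \(x\geq0\) and \(\ell(x_2)\leq\kappa\ell(x)\). If \(w_1\geq\f{v_1-2}2\) and \(z(w_2)\geq3^{-\gamma}z(v_2)\), then \(w_1z(w_2)\geq\phi(x)\).
\end{lem}

\begin{proof}
By Lemma \ref{lem_size} and \eqref{eq_phi},
\[w_1z(w_2)\geq\bigl(\tfrac12-o(1)\bigr)\phi(x_2)\geq\f{1-o(1)}{2\kappa}\phi(x),\]
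and \(2\kappa<1\) does not depend on \(\gamma\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_G}]
In 1), conditions \eqref{A} and \eqref{B} hold once \(\Lambda\geq N+1\). Conditions \eqref{C} and \eqref{D} only concern \(\f35\leq x\leq\f1p\), so they hold for large \(\Lambda\). For 2) we will use that, for \(x<\rho\),
\begin{equation}\label{eq_ratio}
\f{\ell(x_2)}{\ell(x)}=1-\f{x-x_1}{\rho-x}.
\end{equation}

\medskip\noindent\textbf{The range \(x<1\).}
The vector \(w=\f{u+v}2\) satisfies \(w_1\geq w_2\) and \eqref{A}. Since \(x_2<2\), both \(u\) and \(v\) satisfy the inequality in \eqref{B}. So does \(w\), because \((x,y)\mapsto x^{1+\gamma}/z(y)\) is convex. Hence \(w\in G(x)\) unless \(x\geq\f35\) and \(z(w_2)<10\), which we now assume.

Suppose \(x_1<\eps\). Then \(x_2>1\), and \eqref{eq_ratio} is at most \(1-\f{3/5-\eps}{6/5-3\eps}\leq\kappa\). Also \(w_1\geq\f{v_1-2}2\) and \(z(w_2)\geq2^{-\gamma}z(v_2)\). So \(w\) satisfies \eqref{C}: by Lemma \ref{lem_jump} if \(x_2<\sigma\), and because \(w_1\geq L/3\) otherwise.

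Suppose \(x_1\geq\eps\). Replace the first two entries of \(w\) by \(\f{u_2+v_1}2\) and \(\f{u_1+v_2}2\), in decreasing order, and call this mean \(w'\). Both new entries are at least \(W\). Thus \(w'\) satisfies \eqref{A}, and \(z(w_2')=40\geq4z(w_2)\), so that \eqref{C} imposes no condition. Since \(w_1'\geq\f{w_1+w_2}2\geq\f{w_1}4\), it also satisfies \eqref{B}. Hence \(w'\in G(x)\).

\medskip\noindent\textbf{The range \(x\geq1\).}
We use the following mixed means. In all coordinates that are not listed they agree with \(\f{u+v}2\), so that there they inherit \eqref{A}.
\begin{align*}
S_j:&\quad w_j=H(u_j,v_j)&&(j=1,2),\\
M_j:&\quad w_1=\tfrac12(u_j+v_1),\quad w_j=H(u_1,v_j)&&(2\leq j\leq k).
\end{align*}
For \(M_j\) we have \(w_1\geq v_1/3\geq W\). We use \(S_j\) only when \(x_1\geq\eps\), and then \(w_1\geq W\) as well. If \(W\leq w_1<w_2\), then exchanging these two entries preserves \eqref{A}, \eqref{C} and \eqref{D}. So it is enough to verify these three conditions.

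\medskip\noindent\emph{Case 1: \(x_2\geq\sigma\) and \(v_1\geq K\psi(x)\).}
We take \(w=M_j\) for a suitable \(j\), so that \(w_1\geq L^2\psi(x)/\eps\). Since \eqref{A} implies \(w_2+K(\sigma-x)_+\geq\eps\), conditions \eqref{C} and \eqref{D} will follow from \eqref{A}.

If \(x_1\geq\eps\), take \(j=2\). Then \(v_2>0\) and \(w_2\geq\min(u_1,v_2)\geq x-\tau_2\).

If \(x_1<\eps\), then \(x\leq\tau_k-\eps\) by \eqref{eq_tauk}. Take the least \(j\geq2\) with \(x\leq\tau_j-\eps\). We have \(x_2\geq2x-\eps\geq\tau_j+\eps\), using \(x\geq1\) if \(j=2\) and \(x>\tau_{j-1}-\eps\) if \(j>2\). Hence \(v_j\geq\eps\), so \(M_j\) is defined and
\[w_j\geq H(-\eps/3,\eps)=-\eps\geq x-\tau_j.\]

\medskip
Case 1 applies whenever \(x_1\leq\sigma-\f\eps2\) and \(x_2\geq\sigma+\f\eps2\), because then
\[v_1\geq\sqrt{\psi(x_2)}\geq e^{K^2\eps/4}\psi(x)\geq K\psi(x).\]
From now on assume that Case 1 does not apply. It follows that \(x_1>\sigma-\f\eps2\) if \(x\geq\sigma\), and that \(x_2<\sigma+\f\eps2\) if \(x<\sigma\). In particular \(x_1>\f15\). If \(x<\sigma\), then \(v\) satisfies the inequality in \eqref{C} by Lemma \ref{lem_size}.

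\medskip\noindent\emph{Case 2: \(x\geq\sigma\).}
Here \(u_2,v_2\geq\f\eps2\). The products \(P_1=u_1u_2\) and \(P_2=v_1v_2\) satisfy \(P_i\geq L^2e^{K^2(x_i-\sigma)}\). This is \eqref{D}, combined for \(x_1<\sigma\) with \(u_2+K(\sigma-x_1)\leq u_2e^{K^2(\sigma-x_1)}\). Take \(w=M_2\). It satisfies \eqref{A} as in Case 1, and
\[w_1w_2=\f{v_2P_1+u_1P_2}{v_2+u_1}.\]
If \(P_1\geq P_2\), this is at least \(P_2\). Otherwise it is at least \(\sqrt{P_1P_2}\), since \(u_1\geq\sqrt{P_1}\) and \(v_2\leq\sqrt{P_2}\). Either way \eqref{D} holds.

\medskip\noindent\emph{Case 3: \(x<\sigma\) and \(u_1z(u_2)\geq\phi(x_1)\).}
Take \(w=S_1\). Then \((x,1/w_1,w_2)\) is the midpoint of \((x_1,1/u_1,u_2)\) and \((x_2,1/v_1,v_2)\). Conditions \eqref{C} and \eqref{D} follow from
\[N/w_1\leq\ell(x)^{1-\gamma}z(w_2),\qquad L^2/w_1\leq w_2+K(\sigma-x).\]
Both right-hand sides are concave in \((x,w_2)\), so it suffices to check these inequalities at the two endpoints. We already know the first. The second holds for \(x_i\leq\tau_2\) because \(K\eps-2\geq L^2\), and for \(\tau_2<x_i\leq\sigma\) by \eqref{D}. If \(x_2>\sigma\), then \(v_1<K\) since we are not in Case 1, and \eqref{D} gives
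\[v_2\geq\f{L^2}{v_1}\bigl(1+K^2(x_2-\sigma)\bigr)\geq\f{L^2}{v_1}+K(x_2-\sigma).\]

\medskip
It remains to treat \(x<\sigma\) with \(u_1z(u_2)<\phi(x_1)\), which we assume in Cases 4 and 5. By Lemma \ref{lem_size} we have \(x_1<\f9{10}\). Hence \(x<\tau_2\), and only \eqref{A} and \eqref{C} need to be checked.

\medskip\noindent\emph{Case 4: \(\ell(x_2)\leq\kappa\ell(x)\).}
Take \(w=M_2\). If \(v_2\geq0\), then \(w_2\geq\min(W,v_2)\geq0\). If \(v_2<0\), then \(u_1\geq3W\) gives
\[|w_2|\leq(2+o(1))(\tau_2-x_2)\leq(2+o(1))\kappa(\tau_2-x)\leq\tau_2-x,\]
where the second step uses \(\rho-x_2\leq\kappa(\rho-x)\) and \(\tau_2<\rho\). In both situations \eqref{A} holds and \(z(w_2)\geq3^{-\gamma}z(v_2)\). Lemma \ref{lem_jump} gives \eqref{C}.

\medskip\noindent\emph{Case 5: \(\ell(x_2)>\kappa\ell(x)\).}
For \(x_1\leq\f35\) the quotient \eqref{eq_ratio} would be at most \(1-\f{2/5}{4/5-3\eps}\leq\kappa\). So \(\f35<x_1<\f9{10}\). Since \(u\in G(x_1)\) violates the inequality in \eqref{C}, we must have \(z(u_2)\geq10\), and in particular \(u_2>0\). Moreover, \eqref{B} for \(u\) and the inequality in \eqref{C} for \(v\) give
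\begin{equation}\label{eq_uv}
u_1z(u_2)\geq(1-o(1))Nx_1,\qquad v_1z(v_2)\geq(1-o(1))N/\ell(x_2).
\end{equation}

If \(v_2\leq0\), take \(w=S_1\). The concave function \(t\ell(t)\) is at least \(\f9{10}\) at \(t=\f35\) and at \(t=1\). Hence
\[\f1{x_1}\leq\f{10}9\ell(x_1)\leq\f{10}9(2-\kappa)\ell(x)\leq\f{17}{10}\ell(x).\]
Now \eqref{eq_uv}, \(z(v_2)\leq3^\gamma\) and \(z(u_2)\geq10\) yield
\[\f N{w_1}\leq\f{1+o(1)}2\Bigl(\f{17}{10}z(u_2)+1\Bigr)\ell(x)\leq\Bigl(\f9{10}+o(1)\Bigr)z(u_2)\ell(x).\]
As \(z(w_2)\geq2^{-\gamma}z(u_2)\), condition \eqref{C} follows from \eqref{eq_phi}.

If \(v_2>0\), then \(w=S_1\) and \(w'=S_2\) are both defined and satisfy \eqref{A}. We have \(w_1w_1'=u_1v_1\). Also \(w_2+3\geq\f12(\max(u_2,v_2)+3)\) and \(w_2'\geq\min(u_2,v_2)\), so \(z(w_2)z(w_2')\geq2^{-\gamma}z(u_2)z(v_2)\). By \eqref{eq_uv},
\begin{equation}\label{eq_product}
w_1z(w_2)\cdot w_1'z(w_2')\geq(1-o(1))N^2x_1/\ell(x_2).
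\end{equation}
The function \(2t-\ell(x_1)t^2\) decreases for \(t\geq1\). Evaluating it at \(t=1/\ell(x)\geq1\) gives
\[\f{\ell(x_2)}{\ell(x)^2}\leq2-\ell(x_1)\leq1-\f54(1-x_1)\leq\f{35}{36}x_1,\]
where the last step uses \(x_1<\f9{10}\). So \eqref{eq_product} is at least \((\f{36}{35}-o(1))\phi(x)^2\), and one of \(w,w'\) satisfies \eqref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_partition} for \(p>\f{10}92^{-k}\)]
Fix \(n\). We claim that for every \(I\in\D\) with \(|I|\geq2^{-n}\) there are a vector \(w\in G(q_I/p)\) and a partition of \(\{J\in\D(E,p)\mid J\subset I,\ |J|>2^{-n}\}\) into \(D_1,\ldots,D_k\) such that
\[\f1{|I|}\int_I\Bigl(b+\sum_{J\in D_j}a_Jh_J\Bigr)^2\Bigl(\f\Lambda p1_E-\eta\Bigr)\geq w_jb^2\]
for all \(j\) and all \(b,a_J\in\R\).

For \(|I|=2^{-n}\) this is part 1) of Proposition \ref{pro_G}. For larger \(I\), apply part 2) to the vectors of the two halves, and merge and relabel their classes according to the permutations in the resulting mean. If \(I\in\D(E,p)\), put \(I\) into the class where the harmonic mean is taken. The claim follows from \eqref{eq_H} for that class and by averaging for the others.

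Now take \(I=[0,1)\) and \(b=0\). For \(f=\sum_{J\in D_j}a_Jh_J\) we get
\[\f\Lambda{p\eta}\|f1_E\|_2^2\geq\|f\|_2^2\geq\sum_{J\in D_j}\|a_Jh_J1_E\|_2^2.\]
By a diagonal argument there is a sequence of \(n\) along which the class of each \(J\in\D(E,p)\) is eventually constant. The limiting classes have the lower bound \(p\eta/\Lambda\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_question}, part 2)]
Take \(D_1=\D(E_1,\f7{10})\) and apply Theorem \ref{theo_sharp}. All other intervals belong to \(\D(E_2,\f3{10})\). Since \(\f3{10}>\f5{18}\), they split into two classes with an absolute lower bound on \(E_2\). The upper bounds follow from \eqref{eq_bessel}.
\end{proof}

\section{Proof of the Negative Results}\label{sec_lower}

Both counterexamples use the same observation. Suppose that \(D_1,\ldots,D_k\subset\D\) are disjoint and that \(D_j\) has the lower bound \(c>0\) on a set \(E_j\). Define
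\[d_j(I)=\inf_f\f1{|I|}\|(1_I+f)1_{E_j}\|_2^2\in[0,1],\]
where \(f\) runs through the span of \(\{h_J\mid J\in D_j,\ J\subset I\}\). We can minimize on the two halves of \(I\) separately. With \eqref{eq_H} and the convention \(H(0,0)=0\) this gives
\begin{equation}\label{eq_rec}
d_j(I)=\begin{cases}H\bigl(d_j(\lh I),d_j(\rh I)\bigr)&I\in D_j,\\ \f12\bigl(d_j(\lh I)+d_j(\rh I)\bigr)&I\notin D_j.\end{cases}
\end{equation}
Taking \(a_I=1\) in \eqref{eq_goal} and minimizing over the coefficients of the proper subintervals of \(I\), we also get
\begin{equation}\label{eq_pivot}
\f{d_j(\lh I)+d_j(\rh I)}2\geq c\f{|I\cap E_j|}{|I|}\qquad\text{for }I\in D_j.
\end{equation}
Call \(I\) \textbf{saturated} if \(d_j(I)>0\) for at most one \(j\). For \(\alpha,\beta\geq0\) put
\[F(\alpha,\beta)=\max\bigl(H(\alpha,\beta),\alpha/2,\beta/2\bigr).\]
This function is continuous, homogeneous and nondecreasing in each variable.

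\begin{lem}\label{lem_saturated}
Let \(I\in D_i\) with \(|I\cap E_i|>0\), and let both halves of \(I\) be saturated. Then \(I\) is saturated and \(d_j(I)\leq F\bigl(d_j(\lh I),d_j(\rh I)\bigr)\) for all \(j\).
\end{lem}

\begin{proof}
By \eqref{eq_pivot} and symmetry we may assume \(d_i(\lh I)>0\). For \(j\neq i\) we then have \(d_j(\lh I)=0\), so \(d_j(I)=\f12d_j(\rh I)\). Together with \eqref{eq_rec} for \(j=i\) this proves the inequality. It also shows, for every \(j\), that \(d_j(I)>0\) implies \(d_j(\rh I)>0\). So \(I\) is saturated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_question}, part 1)]
For \(m,n\geq1\) we define types of intervals recursively. Type \((0,n)\) means \(I\subset E_1\), and type \((m,0)\) means \(I\subset E_2\). Type \((m,n)\) means that \(\lh I\) has type \((m-1,n)\) and \(\rh I\) has type \((m,n-1)\); such an interval meets both sets in positive measure. Using a sequence of disjoint dyadic intervals, choose \(E_1\) and \(E_2\) so that every type \((n,n)\) occurs.

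Suppose that \(\D=D_1\cup D_2\) is a partition in which each \(D_j\) has the lower bound \(c>0\) on \(E_j\). Since \(F(2,\f23)=1\), Lemma \ref{lem_saturated} and induction on \(m+n\) show that an interval of type \((m,n)\) is saturated and satisfies
\[d_1(I)\leq2^{-m}(3/2)^n,\qquad d_2(I)\leq2^{-n}(3/2)^m.\]
In an interval of type \((n,n)\) both sets have density \(\f12\) by symmetry. Whichever class contains it, \eqref{eq_pivot} gives \(c\leq\f83(\f34)^n\). This fails for large \(n\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_partition} for \(p\leq\f{10}92^{-k}\)]
For \(m\geq1\), \(0\leq i\leq4m\) and \(n\geq0\) we define recursively when \(I\) has type \((i,n)_m\).
\begin{itemize}
\item If \(i=0\) or \(n=0\), then \(I\cap E\) is the leftmost subinterval of \(I\) of length \(2^{1-k}|I|\).
\item If \(0<i<4m\) and \(n\geq1\), then the halves of \(I\) have the types \((i-1,n-1)_m\) and \((i+1,n-1)_m\).
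\item If \(i=4m\) and \(n\geq1\), then \(\lh I\) has type \((2m,n-1)_m\), the third quarter of \(I\) has type \((3m,n-1)_m\), and the last quarter is disjoint from \(E\).
\end{itemize}
Choose \(E\) so that all these countably many types occur. Since \(\f12\cdot\f79+\f14\cdot\f69=\f59\), induction on \(n\) shows that an interval of type \((i,n)_m\) satisfies
\[q_I\geq2^{1-k}\Bigl(1-\f i{9m}\Bigr)\geq\f{10}92^{-k}\geq p.\]

Suppose that \(\D(E,p)\) is partitioned into \(D_1,\ldots,D_k\), each with lower bound \(c>0\) on \(E_j=E\). Let \(I\) have a type with \(i=0\) or \(n=0\). The \(k-1\) dyadic intervals \(J\) with \(I\cap E\subsetneq J\subset I\) lie in \(\D(E,p)\) and all satisfy \(h_J1_E=-1_{I\cap E}\). So they lie in different classes, and \(d_j(I)=0\) for each of these classes. Thus \(I\) is saturated.

Fix \(m\). Define \(\alpha_0(i)=\alpha_n(0)=1\) and
\begin{align*}
\alpha_{n+1}(i)&=F\bigl(\alpha_n(i-1),\alpha_n(i+1)\bigr)\qquad(0<i<4m),\\
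\alpha_{n+1}(4m)&=F\bigl(\alpha_n(2m),\tfrac12\alpha_n(3m)\bigr).
\end{align*}
By Lemma \ref{lem_saturated} and induction, an interval of type \((i,n)_m\) is saturated and has \(d_j(I)\leq\alpha_n(i)\) for all \(j\). For \(i=4m\) this uses that, by \eqref{eq_rec}, \(d_j(\rh I)\) is at most half the value of \(d_j\) on the third quarter.

Since \(F\) is monotone and \(F(1,1)=1\), the numbers \(\alpha_n(i)\) decrease to limits \(\alpha(i)\), which satisfy the same equations. We claim that \(A=\max_i(i+2)\alpha(i)\) is at most \(2\). Otherwise let \(i\) be the largest index that attains the maximum. Then \(i\neq0\). If \(i<4m\), then \(\alpha(i-1)\leq\f A{i+1}\) and \(\alpha(i+1)<\f A{i+3}\). All three terms in the definition of \(F\) are then smaller than \(\f A{i+2}\), a contradiction. If \(i=4m\), then
\[\alpha(4m)\leq F\Bigl(\f A{2m+2},\f A{6m+4}\Bigr)=\f A{4m+3},\]
again a contradiction. This proves the claim.

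Finally apply \eqref{eq_pivot} to an interval of type \((2m,n+1)_m\) and let \(n\to\infty\). We obtain
\[cp\leq\f{\alpha(2m-1)+\alpha(2m+1)}2\leq\f2{2m+1},\]
which fails for large \(m\).
\end{proof}

\section{Remarks}\label{sec_remarks}

\subsection{Comparison of the Constants}\label{sec_constants}

The constant of Theorem \ref{theo_sharp} can be written as
\[c(p)=\f{(3p-2)^2}{p\bigl(\sqrt{p(2p-1)}+\sqrt2(1-p)\bigr)^2}=\f{243}{16}\Bigl(p-\f23\Bigr)^2+O\Bigl(\bigl(p-\tfrac23\bigr)^3\Bigr).\]
The constant obtained in \cite{W} is \(\f{(3p-2)^2}{(3p-2)^2+p(2-p)}\). It tends to \(\f12\) as \(p\to1\), whereas \(c(p)\to1\).

Section 4.1 of \cite{W} conjectures that \eqref{eq_goal} holds for \(\D(E,p)\) with a constant \(c_{\mathrm s}=27(p-\f23)^2+O((p-\f23)^3)\), which comes from an example in Weigt's Master's thesis. By Theorem \ref{theo_sharp}, no constant with this expansion is admissible for \(p\) near \(\f23\). We have not seen the thesis and rely on the expansion as quoted in \cite{W}.

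The upper bound \(\f1p\) in \eqref{eq_bessel} is attained for all \(p\geq\f12\). Let \(E\) contain the first and third quarter of \([0,1)\) and have density \(2p-1\) in each of the other two. Then \(h_{[0,1)}+h_{[0,1/2)}-h_{[1/2,1)}\) vanishes outside \(E\), and its three intervals have density \(p\). So for \(p>\f23\) the optimal Riesz bounds of \eqref{eq_V}, uniformly in \(E\), are \(c(p)\) and \(\f1p\). In Theorem \ref{theo_partition} the range of \(p\) is optimal, but we have not optimized \(c\).

\subsection{Other Exponents}

The argument of \cite{W} and the example of Section \ref{sec_sharp} also lead to a sharp inequality in \(L^r\).

\begin{pro}
Let \(1<r<\infty\), \(\f{2^{r-1}}{2^r-1}<p<1\) and \(y=\bigl(\f{2p}{2p-1}\bigr)^{1/r}\in(1,2)\). Then every \(f\) in the span of \(\{h_I\mid I\in\D(E,p)\}\) satisfies
\[\int_E|f|^r\geq\f{(2p-1)(2-y)^r}{2(1-p)}\int_{[0,1)\setminus E}|f|^r.\]
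No larger constant works for all \(E\). For \(p\leq\f{2^{r-1}}{2^r-1}\) no positive constant does.
\end{pro}

\begin{proof}
Let \(\lambda\) be the affine function with the values \(y,1,2-y\) at \(2p-1,p,1\). Let \(g=\lambda^{1-r}\) on \([p,1]\), and on \([0,p]\) let \(g\) be the affine function that agrees with \(\lambda^{1-r}\) at \(2p-1\) and \(p\). Then \(g\) is convex, \(g\geq\lambda^{1-r}\) on \([2p-1,1]\), and
\[g(1)=(2-y)^{1-r},\qquad g(0)=-\f{(2p-1)(2-y)}{2(1-p)}.\]
If \(q=\f{q_1+q_2}2\geq p\), then \(q_1,q_2\geq2p-1\), and the joint convexity of \(|b|^r\lambda^{1-r}\) in \((b,\lambda)\) gives
\[\tfrac12|b-a|^rg(q_1)+\tfrac12|b+a|^rg(q_2)\geq|b|^rg(q).\]
For \(a=0\) this holds for all \(q\). Summing as in Section \ref{sec_sharp} and using \(g(q)\leq qg(1)+(1-q)g(0)\) proves the inequality.

The set \(E\) of Section \ref{sec_sharp} can be constructed for all \(\f12<p<1\). Take \eqref{eq_extremal} with \(b_n=y^n\) for \(n\geq1\); this is an \(L^r\) limit of finite sums. Each generation \(1\leq n<M\) contributes \(\f12(2-y)^r\) to the integral over \(E\) and \(\f{1-p}{2p-1}\) to the other integral. The remaining terms do not depend on \(M\), so the constant is optimal. It tends to zero as \(p\) decreases to \(\f{2^{r-1}}{2^r-1}\). Since \(\D(E,p)\) grows as \(p\) decreases, the last assertion follows.
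\end{proof}

\subsection{Related Topics}

Weigt's question was motivated by the problem of extending the estimate of Kova\v c, Thiele and Zorin-Kranich \cite{KTZ} for the dyadic triangular Hilbert transform to three arbitrary functions. Theorem \ref{theo_question} shows that the partition he asked for need not exist, and provides a substitute with three classes. An \(L^3\times L^3\times L^3\) bound for the dyadic triangular Hilbert form has recently been announced in \cite{O}. Our proofs do not use it.

\end{document}
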